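\documentclass{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\df}{\it}
\newcommand{\of}{\subseteq}
\newcommand{\restrict}{\upharpoonright}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\Coll}{\mathop{\rm Coll}}
\newcommand{\cl}{\mathop{\rm cl}\nolimits}
\newcommand{\zs}{0^\sharp}

\begin{document}

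\begin{abstract}
A {\df class ground} of a model of set theory is an inner model from which it arises by tame class forcing, with an amenable predicate allowed as usual. We prove in \ZFC\ that if $\kappa$ is inaccessible, then $V_\kappa$ has a class-forcing extension that can be reached from $L_\kappa$ by two successive class-forcing extensions. One step does not suffice in general. Thus the {\df class-generic multiverse} of $V_\kappa$, its closure under class-forcing extensions and class grounds, always contains $L_\kappa$. The {\df generic class mantle}, the intersection of the class grounds of the class-forcing extensions, is exactly $L_\kappa$, and $L$ is the largest definable class invariant under class forcing. So although the mantle for set forcing can be an arbitrary model of \ZFC, class forcing uncovers a canonical core. If $\zs$ does not exist, the two steps may be taken from any inner model whatsoever.
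\end{abstract}

\title{Class-forcing geology: two steps from $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Behind the set-theoretic geology of Fuchs, Hamkins and Reitz \cite{FHR} lies the thought that the universe might owe its complexity to forcing, and that something canonical might come into view when the forcing is removed. For set forcing they showed that nothing of the kind can be proved, since any model of \ZFC\ can be made the mantle and the generic mantle of a larger one. Usuba has since shown that the mantle always satisfies \ZFC\ and equals the generic mantle \cite{Usuba1}, and that it is a ground if there is an extendible cardinal \cite{Usuba2}. The mantle is therefore well behaved, but it remains arbitrary. The models that witness this, however, are themselves built by class forcing. In this article we remove class forcing as well, and we find that what remains is the constructible universe.

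\section{The class-generic multiverse}

Class-forcing geology quantifies over classes that need not be definable. To make this unproblematic, we work in \ZFC\ with a fixed inaccessible cardinal $\kappa$ and study the geology of $V_\kappa$. A {\df universe} is a transitive model of \ZFC\ of height $\kappa$, in $V$ or in a set-forcing extension of $V$. The reader may prefer to suppose that $V$ is a countable transitive model, so that all the generic objects below exist. For an inner model $W$ we write $W_\kappa=W\cap V_\kappa$.

We use the notion of class forcing of Friedman \cite{FriedmanBook}. Suppose that $A\of M$ and that $\langle M,\in,A\rangle$ satisfies \ZFC\ in the language with $A$. A preorder $\P$ definable over this structure is {\df pretame} if for every definable sequence $\langle D_i\mid i\in a\rangle$ of dense classes with $a\in M$, and every condition $p$, there are $q\leq p$ and $\langle d_i\mid i\in a\rangle\in M$ such that each $d_i\of D_i$ is predense below $q$. Pretame forcing satisfies the definability and truth lemmas and preserves the axioms of \ZFC\ other than power set, even with predicates for $M$, $A$ and the generic filter \cite[chapter 2]{FriedmanBook}. It is {\df tame} if it also forces the power set axiom.

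\begin{definition}\rm
A universe $U$ is a {\df class-forcing extension} of a universe $M$, and $M$ is a {\df class ground} of $U$, if $U=M[G]$, where for some $A$ as above $G$ is a filter on a tame forcing of $\langle M,\in,A\rangle$ meeting every dense class definable over that structure.
\end{definition}

\begin{definition}\rm
The {\df class mantle} of a universe is the intersection of its class grounds. The {\df generic class mantle} is the intersection of the class grounds of its class-forcing extensions. The {\df class-generic multiverse} consists of the universes reachable from it by passing finitely many times to a class-forcing extension or a class ground.
\end{definition}

\begin{maintheorem}\label{main}
Suppose that $\kappa$ is inaccessible. Then there are universes $M$ and $U$ such that
\begin{enumerate}
\item $M$ is a class-forcing extension of $L_\kappa$,
\item $U$ is a class-forcing extension of $M$, and
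\item $U$ is a class-forcing extension of $V_\kappa$.
\end{enumerate}
Furthermore, given any nonconstructible $x\in V_\kappa$, we may arrange that $x\notin M$.
\end{maintheorem}

The question of how much can be reached from $L$ by forcing is a good deal older than geology; see Stanley \cite{Stanley03}, who asks whether every outer model is a generic extension. Solovay conjectured that any real not constructing $\zs$ is set-generic over $L$, and this was refuted by Jensen's coding theorem \cite{BJW}. The corresponding conjecture for class forcing, the genericity conjecture, was refuted by Friedman \cite{Friedman94}. He formulated there a weaker version, asserting that such a real is either constructible or generic over some inner model that omits it. Stanley \cite{Stanley97} showed that over the minimal transitive model of \ZFC\ one can add a nonconstructible real that belongs to every model over which it is generic. Some assumption on the height of the universe is therefore needed in the main theorem. Stanley also studied weaker notions of genericity, under one of which $\zs$ can be generic \cite{Stanley98}.

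In the positive direction, the closest result is Friedman's theorem \cite{Friedman12} that the universe is a class-forcing extension of its stable core $\langle L[S],\in,S\rangle$. But the stable core is not canonical, and it need not be close to $L$. Any set that is set-generic over $L$ can be coded into the stable core of a further extension, and under large cardinal hypotheses it has inner models with many measurable cardinals \cite{FGM}. By contrast, the model $M$ in the main theorem arises from $L_\kappa$ by one of two fixed iterations, of L\'evy collapses or of Cohen forcing.

The number of steps cannot be reduced, by a known argument with Tarski's theorem (see \cite{Friedman94,FriedmanBook}).

\begin{observation}\label{onestep}
If $\zs$ exists, then no class-forcing extension of $L_\kappa$ includes $V_\kappa$.
\end{observation}

\begin{proof}
Suppose that $V_\kappa\of L_\kappa[G]$, where $G$ is generic over $\langle L_\kappa,\in,A\rangle$, and work in the extension, where $\zs$ exists. For each Silver indiscernible $\alpha$ we have $A\cap L_\alpha=t(\vec\gamma,\alpha,\vec\delta)$ for a Skolem term $t$ and indiscernibles $\vec\gamma<\alpha<\vec\delta$. By pressing down, the same $t$ and $\vec\gamma$ work for unboundedly many $\alpha$. For these $\alpha$ the structures $\langle L_\alpha,\in,A\cap L_\alpha\rangle$ form an elementary chain, and so satisfaction for $\langle L_\kappa,\in,A\rangle$ is definable in the extension. Some condition forces that this definition obeys Tarski's recursion. By induction on formulas, that condition decides every instance correctly. Thus $\langle L_\kappa,\in,A\rangle$ defines its own satisfaction relation, which is impossible.
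\end{proof}

The proof of the main theorem has two parts. In section \ref{criterion} we show that an inner model is a class ground as soon as its Cohen forcing at $\kappa$ remains distributive in $V$. We must then find a generic extension $L[g]$ with this property. This is done by a covering argument in section \ref{covering} if $\zs$ does not exist, and by an unrelated argument with indiscernibles in section \ref{sharp} if it does. The following standard fact takes care of the routine instances of tameness.

\begin{fact}\label{setforcing}
If\/ $\P\of V_\kappa$ forces over $V$ that $\kappa$ is inaccessible, then $\P$ is tame over $\langle V_\kappa,\in,\P\rangle$, and $V_\kappa[G]=V[G]_\kappa$ for every $V$-generic $G\of\P$.
\end{fact}

\begin{proof}
Given fewer than $\kappa$ many dense sets $D_i$, densely many conditions $q$ force, for some particular $\beta<\kappa$, that the generic filter meets every $D_i\cap V_\beta$. These sets are then predense below $q$. So $\P$ is pretame, and every bounded subset of $\kappa$ in $V[G]$ has a name in $V_\kappa$. Since $V_\kappa[G]$ is closed under transitive collapses, it is all of $V[G]_\kappa$, and so it satisfies the power set axiom.
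\end{proof}

\section{A criterion for class grounds}\label{criterion}

For an inner model $W$, let $\bC(W)$ be the tree $({}^{<\kappa}\kappa)^W$ ordered by extension, the forcing of $W$ to add a Cohen function from $\kappa$ to $\kappa$. It is ${<}\kappa$-closed in $W$, but it need not be even countably closed in $V$.

\begin{theorem}\label{groundtheorem}
Suppose that $W_0\of W$ are inner models of \ZFC\ and that $\bC(W_0)$ is ${<}\kappa$-distributive in $V$. Then $W_\kappa$ is a class ground of $V_\kappa$. Indeed, if $c$ is $V$-generic for $\bC(W_0)$, then there is a suitable forcing in $W[c]$ with a generic filter in $V[c]$.
\end{theorem}

The conditions of our class forcing $\P$ will be infinitary formulas describing a pair $(w,y)$, where $w$ lists the bounded subsets of $\kappa$ and $y\of\kappa$ is auxiliary. Forcing of this kind goes back to Vop\v{e}nka and Bukovsk\'y \cite{Bukovsky} and is used in \cite{Friedman12}. The difficulty is to say which formulas are conditions without consulting $V$. We shall let this be decided generically, by a poset $\Q$ resembling the class version of Vop\v{e}nka's forcing suggested by Woodin \cite[section 2]{FGM}. A statement about $\P$ of bounded complexity will depend only on a coarse approximation to a condition of $\Q$, much as in the retagging lemma of Steel \cite{Steel}, and this leaves enough room to make any given $w$ generic. The use of infinitely many power sets above $\kappa$ was suggested by Anderson's work \cite{Anderson} on reals that are generic relative to a perfect tree.

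Fix $c$ as in the theorem and let $M=W_\kappa$. Note that $\kappa$ is inaccessible in $V[c]$ and that $V[c]_\kappa=V_\kappa$. In $W$, take a regular $\Omega>\beth_{\kappa+\kappa}$ and an elementary substructure of $H_\Omega$ of size $\kappa$ that includes $M\cup\{M\}$ and is closed under ${<}\kappa$-sequences. Let $N$ be its transitive collapse.

A {\df code} is a formula in $N$ built from propositional variables $\mathsf w_{\xi\eta}$ and $\mathsf y_\eta$, for $\xi,\eta<\kappa$, using negation and conjunctions of arbitrary sets of formulas. Disjunction is defined as usual. A code is {\df basic} if it belongs to $M$. A {\df $\lambda$-formula} is a basic code mentioning no $\mathsf y_\eta$ with $\eta\geq\lambda$, so that every basic code is a $\lambda$-formula for some $\lambda<\kappa$.

To interpret the codes, fix a forcing extension $V^*$ of $V[c]$ in which $N$ is countable. A {\df point} is a pair $(w,y)\in V^*$ with $w\of\kappa\times\kappa$ and $y\of\kappa$, regarded as a truth assignment. By Mostowski absoluteness, a code is satisfied by some point just in case $N$ believes that it becomes satisfiable when it is collapsed to be countable. Inclusion and disjointness of coded sets of points are therefore definable in $N$. This is our only use of $V^*$. We shall speak of coded sets as though they were objects of $N$, with the understanding that $N$ manipulates their codes.

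Call $w$ a {\df list} if the family of its sections $w_\xi=\{\eta\mid(\xi,\eta)\in w\}$ is closed under the operations $y\mapsto y\cap\lambda$ and $y\mapsto y\cup\{\lambda\}$ for all $\lambda<\kappa$. Define
\begin{align*}
Y&=\{(w,y)\mid w\text{ is a list and }y\text{ is a section of }w\},\\
Y_\lambda&=\{(w,y)\in Y\mid y\of\lambda\},
\end{align*}
and let $\pi_\lambda:Y\to Y_\lambda$ be the map $(w,y)\mapsto(w,y\cap\lambda)$. The sets $Y$ and $Y_\lambda$ are coded. Write $[\varphi]$ for the set of points of $Y$ satisfying $\varphi$. Preimages and images under $\pi_\lambda$ of such sets are coded, uniformly in $N$. For the preimage, replace $\mathsf y_\eta$ with falsity when $\eta\geq\lambda$. For the image, take the disjunction over $\xi<\kappa$ of the statements ``$(w,w_\xi)$ satisfies $\varphi$ and $y=w_\xi\cap\lambda$.''

In $N$ we define an increasing hierarchy of families of coded subsets of $Y$. Let $\F_0$ consist of the sets $[\varphi]$ for basic $\varphi$, together with the sets $Y_\lambda$ and their complements. To form $\F_{\alpha+1}$, take the unions of all subfamilies of $\F_\alpha$ that lie in $N$, and close under complements, finite intersections, and images and preimages under the maps $\pi_\lambda$. Take unions at limits, and let $\F=\bigcup_{\alpha<\kappa}\F_\alpha$. In $N$, this family is closed under intersections of fewer than $\kappa$ many sets. For $B,C\in\F$, write $B\equiv_\alpha C$ if $B$ and $C$ meet the same members of $\F_\alpha$, and let
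$$\cl_\alpha(B)=Y\setminus\bigcup\{F\in\F_\alpha\mid F\cap B=\emptyset\}.$$
Every set between $B$ and $\cl_\alpha(B)$ is $\equiv_\alpha$-equivalent to $B$, and $B\of Y_\lambda$ implies $\cl_\alpha(B)\of Y_\lambda$. The important feature is that $\cl_\alpha(B)\in\F_{\alpha+1}$, however complicated $B$ may be.

Let $\Q\in N$ consist of the pairs $(\lambda,B)$ with $\lambda<\kappa$ and $B\in\F$ a nonempty subset of $Y_\lambda$, ordered by
$$(\lambda',B')\leq(\lambda,B)\quad\text{if and only if}\quad\lambda\leq\lambda',\quad B\of B'\quad\text{and}\quad\pi_\lambda[B']=B.$$
Thus a stronger condition discards no points; it only offers new ways to continue their second coordinates beyond $\lambda$. In particular, for a $\lambda$-formula $\varphi$, the set $[\varphi]$ meets $B'$ if and only if it meets $B$. We write $(\lambda,B)\equiv_\alpha(\lambda,C)$ if $B\equiv_\alpha C$.

Let $\dot\P$ be the $\Q$-name for the set of basic codes $\varphi$ such that $[\varphi]$ meets $B$ for some $(\lambda,B)$ in the generic filter. It is ordered by putting $\varphi\leq\psi$ when $\varphi\wedge\neg\psi\notin\dot\P$. Since $(\lambda',B)\leq(\lambda,B)$ for every $\lambda'\geq\lambda$, we see that
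\begin{equation}\label{atomic}
(\lambda,B)\Vdash\varphi\in\dot\P\quad\text{if and only if}\quad[\varphi]\cap B\neq\emptyset.
\end{equation}
An {\df assertion} is an infinitary formula in $N$ built from the atomic statements $\varphi\in\dot\P$ by negation and conjunction. Atomic statements have {\df rank} $0$, negation raises the rank by one, and the rank of a conjunction is the supremum of the ranks of its conjuncts.

\begin{lemma}\label{invariance}
Suppose that $q,r\in\Q$ and $\alpha<\kappa$.
\begin{enumerate}
\item If $q\equiv_{\alpha+1}r$ and $q'\leq q$, then there is $r'\leq r$ with $r'\equiv_\alpha q'$.
\item If $q\equiv_\alpha r$, then $q$ and $r$ force the same assertions of rank at most $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q=(\lambda,B)$, $r=(\lambda,C)$ and $q'=(\lambda',B')$, and put
$$C'=\cl_\alpha(B')\cap\pi_\lambda^{-1}[C].$$
A member of $\F_\alpha$ disjoint from $B'$ is disjoint from $B$, and hence from $C$. So $C\of C'$, and it follows that $r'=(\lambda',C')$ is a condition below $r$. If $F\in\F_\alpha$ meets $C'$, then it meets $\cl_\alpha(B')$ and hence $B'$. Conversely, if $F$ meets $B'$, then $\pi_\lambda[F\cap\cl_\alpha(B')]$ is a member of $\F_{\alpha+1}$ meeting $B$. It therefore meets $C$, which says that $F$ meets $C'$.

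(2) We use induction on assertions, for all $\alpha$ at once. The atomic case is \eqref{atomic}, and a condition forces a conjunction just in case it forces each conjunct. Suppose that $\sigma$ has rank $\beta<\alpha$ and that $q$ does not force $\neg\sigma$. Then some $q'\leq q$ forces $\sigma$. By (1) there is $r'\leq r$ with $r'\equiv_\beta q'$, and by induction $r'$ forces $\sigma$. So $r$ does not force $\neg\sigma$, and the converse is symmetric.
\end{proof}

The next lemma is the heart of the matter. It shows that no point can be kept out of a dense class of bounded complexity.

\begin{lemma}\label{everypoint}
Suppose that $\alpha<\kappa$, that $\langle\sigma_\varphi\mid\varphi\text{ basic}\rangle\in N$ is a sequence of assertions of rank at most $\alpha$, and that $q=(\lambda,B)$ forces that $\{\varphi\mid\sigma_\varphi\}$ is a dense subset of $\dot\P$. Then for every point $p\in B$ there are a condition $(\lambda',C)\leq q$, a $\lambda'$-formula $\varphi$ with $(\lambda',C)\Vdash\sigma_\varphi$, and a point $p'\in C\cap[\varphi]$ with $\pi_\lambda(p')=p$.
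\end{lemma}

\begin{proof}
Let $S$ be the union of the sets $\pi_\lambda\bigl[[\varphi]\cap\cl_\alpha(B')\bigr]$, taken over all $(\lambda',B')\leq q$ and all $\lambda'$-formulas $\varphi$ with $(\lambda',B')\Vdash\sigma_\varphi$. Although $B'$ ranges over sets of all levels, these sets all belong to $\F_{\alpha+1}$, and so $S\in\F_{\alpha+2}$.

We claim that $B\of S$. If not, let
$$B^+=B\cup\{(w,y\cup\{\lambda\})\mid(w,y)\in B\setminus S\}.$$
The second set in this union is $Y_{\lambda+1}\cap[\mathsf y_\lambda]\cap\pi_\lambda^{-1}[B\setminus S]$, and so $B^+\in\F$. Thus $(\lambda+1,B^+)$ is a condition below $q$, and it forces $\mathsf y_\lambda\in\dot\P$. By density, there are $\varphi$ and $(\lambda',B')\leq(\lambda+1,B^+)$ forcing both $\sigma_\varphi$ and $\varphi\wedge\mathsf y_\lambda\in\dot\P$. Increasing $\lambda'$, we may assume that $\varphi$ is a $\lambda'$-formula. By \eqref{atomic}, some point $p''\in B'$ satisfies $\varphi\wedge\mathsf y_\lambda$. Since $\pi_{\lambda+1}(p'')$ belongs to $B^+$ and satisfies $\mathsf y_\lambda$, we have $\pi_\lambda(p'')\notin S$. But $(\lambda',B')$ and $\varphi$ witness that $\pi_\lambda(p'')\in S$, a contradiction.

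So for any $p\in B$ there are $(\lambda',B')$ and $\varphi$ as in the definition of $S$, and a point $p'\in[\varphi]\cap\cl_\alpha(B')$ with $\pi_\lambda(p')=p$. Let $C=\cl_\alpha(B')\cap\pi_\lambda^{-1}[B]$. Then $p'\in C$ and $B'\of C\of\cl_\alpha(B')$. It follows that $(\lambda',C)\leq q$ and $(\lambda',C)\equiv_\alpha(\lambda',B')$, and so $(\lambda',C)$ forces $\sigma_\varphi$ by lemma \ref{invariance}.
\end{proof}

\begin{proof}[Proof of theorem \ref{groundtheorem}]
We first use $c$ to produce the forcing. Fix a surjection $e:\kappa\to\Q$ in $W$, and define a descending sequence of conditions $q_i=(\lambda_i,B_i)$ for $i<\kappa$. Begin with $q_0=(0,Y_0)$. Let $q_{i+1}=e(c(i))$ if this is below $q_i$, and $q_{i+1}=q_i$ otherwise. At a limit $i$, let $\lambda_i=\sup_{j<i}\lambda_j$ and
$$B_i=Y_{\lambda_i}\cap\bigcap_{j<i}\pi_{\lambda_j}^{-1}[B_j].$$
The sequence $\langle q_j\mid j<i\rangle$ is computed in $W$ from $c\restrict i$, and so it belongs to $N$. Hence $B_i\in\F$. Since $B_i$ includes each $B_j$, the pair $q_i$ is a condition below each $q_j$.

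Any $s\in\bC(W_0)$ determines in the same way a descending sequence with a last term, and by appending one ordinal to $s$ we may move to any stronger condition. So the $q_i$ generate a $V$-generic filter on $\Q$. In particular, the $\lambda_i$ are unbounded in $\kappa$. Let $\P\of M$ be the resulting value of $\dot\P$. A basic code belongs to $\P$ just in case some point of $\bigcup_iB_i$ satisfies it. Consequently two conditions are compatible if and only if their conjunction is in $\P$, and a basic disjunction is in $\P$ if and only if one of its disjuncts is.

For $\beta<\kappa$, the set $\P\cap V_\beta$ is determined in $N$ by any sufficiently late $q_i$, and so it belongs to $M$. Since $\kappa$ is inaccessible in $V[c]$, it follows by reflection that $\langle M,\in,\P\rangle$ satisfies \ZFC\ in the expanded language.

Let $T$ be the satisfaction relation of this structure. By turning quantifiers into conjunctions and disjunctions over $M$, we express each instance of $T$, uniformly in $N$, by an assertion of finite rank. Repeating the translation, we see that any class of basic codes definable with parameters over $\langle M,\in,\P,T\rangle$ has the form $\{\varphi\mid\sigma_\varphi\text{ holds}\}$, for a sequence in $N$ of assertions of rank less than $\omega+\omega$. Enumerate the dense subclasses of $\P$ that are definable in this way as $\langle D_\nu\mid\nu<\kappa\rangle$.

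Next we build the generic filter. Fix a list $Z\in V$ whose sections are exactly the bounded subsets of $\kappa$. In $V[c]$ we construct a continuous increasing sequence of indices $i_\nu<\kappa$ and sets $y_\nu$ such that
$$(Z,y_\nu)\in B_{i_\nu}\qquad\text{and}\qquad y_\nu\cap\lambda_{i_\mu}=y_\mu\text{ for }\mu<\nu.$$
Begin with $i_0=0$ and $y_0=\emptyset$. At a limit $\nu$, let $y_\nu$ be the union of the earlier sets. This is a bounded subset of $\kappa$ in $V[c]$, and so by distributivity it is a section of $Z$. The definition of $B_i$ at limits now gives $(Z,y_\nu)\in B_{i_\nu}$.

Given $y_\nu$, represent $D_\nu$ by a sequence of assertions $\sigma_\varphi$ as above, and choose $j\geq i_\nu$ such that $q_j$ forces that $\{\varphi\mid\sigma_\varphi\}$ is a dense subset of $\dot\P$. Consider the conditions $(\lambda',C)\leq q_j$ for which there are a $\lambda'$-formula $\varphi$ and a set $y'$ with
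$$(\lambda',C)\Vdash\sigma_\varphi,\qquad(Z,y')\in C\cap[\varphi]\qquad\text{and}\qquad y'\cap\lambda_{i_\nu}=y_\nu.$$
This set of conditions is open, and it belongs to $V$, since it is defined from $N$, $Z$ and $y_\nu$. The point $(Z,y_\nu)$ belongs to the second coordinate of every condition below $q_j$, and so by lemma \ref{everypoint} the set is dense below $q_j$. Choose $i_{\nu+1}>j$ with $q_{i_{\nu+1}}$ in it, and let $y_{\nu+1}$ be a corresponding $y'$.

Finally, let $y=\bigcup_\nu y_\nu$, and let $G$ be the set of basic codes satisfied by $(Z,y)$. If $\varphi\in G$ is a $\lambda_{i_\nu}$-formula, then it is satisfied by $(Z,y_\nu)\in B_{i_\nu}$. So $G\of\P$. As $G$ is closed under conjunction and contains one of $\varphi$ and $\neg\varphi$ for every basic $\varphi$, it is a filter. It meets $D_\nu$ in the formula found at stage $\nu+1$.

It remains to find a condition in $G$ below which $\P$ is tame. Say that a condition $\psi$ {\df reduces} a sequence $\langle E_i\mid i\in a\rangle$ of dense classes if for some $\beta<\kappa$ every $E_i\cap V_\beta$ is predense below $\psi$. Call $\varphi$ {\df bad} if there is such a sequence, definable over $\langle M,\in,\P\rangle$ and with $a\in M$, that no extension of $\varphi$ reduces. We claim that no $\varphi\in G$ is bad. Given the sequence, use the regularity of $\kappa$ in $V[c]$ to find $\beta$ such that $G$ meets every $E_i\cap V_\beta$. The basic code
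$$\varphi\wedge\bigwedge_{i\in a}\bigvee(E_i\cap V_\beta)$$
is then satisfied by $(Z,y)$. So it is a condition below $\varphi$, and it reduces the sequence.

The conditions that are bad or have no bad extension form a dense class definable from $T$. Hence some $\varphi_0\in G$ has no bad extension, and $\P$ is pretame below $\varphi_0$. We have $M[G]\of V[c]_\kappa=V_\kappa$. Conversely, each section $Z_\xi$ has a name in $M$, made from the variables $\mathsf w_{\xi\eta}$ for $\eta$ below a bound on $Z_\xi$, and $M[G]$ is closed under transitive collapses by pretameness. So $M[G]=V_\kappa$. Some $\varphi_1\leq\varphi_0$ in $G$ therefore forces the power set axiom, and $\P$ is tame below $\varphi_1$.
\end{proof}

\section{When covering holds}\label{covering}

Constructible closed forcing need not remain distributive in $V$. For instance, if $\zs$ exists, then every nontrivial constructible forcing adds a real \cite{FMS}. We show in this section that if $\zs$ does not exist, then a suitable L\'evy collapse ensures the distributivity of all sufficiently closed forcing that comes after it. We use the strong form of Jensen's covering lemma, due to Carlson and Shelah; see \cite[section 1]{Mitchell} and \cite[chapter VII]{Shelah}.

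\begin{fact}[Strong covering lemma]\label{strongcovering}
If $\zs$ does not exist, then there is a class $\mathcal C\of L$ of sets of ordinals such that every uncountable set of ordinals is included in a member of $\mathcal C$ of the same cardinality, and $\mathcal C$ is closed under unions of increasing chains whose length has uncountable cofinality.
\end{fact}

We take $\Coll(\nu,{<}\theta)$ to be the product, with supports of size less than $\nu$, of the trees ${}^{<\nu}\beta$ for $0<\beta<\theta$.

\begin{lemma}\label{restore}
Suppose that $\zs$ does not exist. In $V$, let $\rho\geq\omega_2$ be regular, $\lambda=2^\rho$ and $\theta=\lambda^+$. Suppose that $k$ is $V$-generic for a forcing in $L$ of size less than $\rho$, that $\nu<\rho$ is regular in $L[k]$, and that $H$ is $V[k]$-generic for $\Coll(\nu,{<}\theta)^{L[k]}$. Then every ${<}\theta$-closed forcing of $L[k][H]$ is ${<}\theta$-distributive in $V[k][H]$.
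\end{lemma}

\begin{proof}
Since $\lambda^\rho=\lambda$ in $V[k]$, the $\Delta$-system argument shows that the collapse is $\theta$-c.c.\ there. So the two-step forcing is $\theta$-c.c.\ in $V$, and any name for an ordinal has at most $\lambda$ many possible values.

Let $\bU$ be ${<}\theta$-closed in $L[k][H]$, with underlying set an ordinal $\chi$. Suppose that $u_0\in\bU$ and that $\langle D_\xi\mid\xi<\lambda\rangle\in V[k][H]$ is a sequence of dense open sets. We claim that there is a constructible $X\of\chi$, of size at most $\lambda$ in $V$ and containing $u_0$, such that
\begin{enumerate}
\item[(a)] every member of $X$ has an extension in $D_\xi\cap X$, for each $\xi<\lambda$, and
\item[(b)] if a sequence in $V[k]$ of members of $X$ has length less than $\nu$ and has a lower bound in $\bU$, then it has one in $X$.
\end{enumerate}
Fix names for $\bU$ and the dense sets, and build in $V$ an increasing chain $\langle X_\eta\mid\eta<\rho\rangle$ of members of $\mathcal C$ of size $\lambda$, with $u_0\in X_0$. We put into $X_{\eta+1}$ all possible values of the least extension of $u$ in $D_\xi$, for $u\in X_\eta\cap\chi$ and $\xi<\lambda$. Here ``least'' refers to the order of the ordinals. There are only $\lambda$ many nice names in the first forcing for sequences from $X_\eta$ of length less than $\nu$, and for each of them we also put in all possible values of the least ordinal that is a lower bound. Let $X=\chi\cap\bigcup_\eta X_\eta$. This is constructible by fact \ref{strongcovering}, and it satisfies (a). It satisfies (b) because $\rho$ is regular in $V[k]$, so that any such sequence lies within a single $X_\eta$.

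By the chain condition, there is $\beta<\theta$ such that $V[k][H\restrict\beta]$ contains both the order of $\bU$ restricted to $X$ and the sequence $\langle D_\xi\cap X\mid\xi<\lambda\rangle$. We may take $\beta$ above the order type of $X$, and so there is a surjection $e:\beta\to X$ in $L$. Let $f:\nu\to\beta$ be the function added by $H$ on coordinate $\beta$. It is $V[k][H\restrict\beta]$-generic for $({}^{<\nu}\beta)^{L[k]}$.

In $L[k][H]$, define a descending sequence $\langle u_\eta\mid\eta<\nu\rangle$ in $X$ starting from $u_0$. Let $u_{\eta+1}=e(f(\eta))$ if this extends $u_\eta$, and $u_{\eta+1}=u_\eta$ otherwise. At limits take the least ordinal in $X$ that is a lower bound. There is one by (b), since the sequence so far has a lower bound in $\bU$ and belongs to $L[k]$, the collapse being ${<}\nu$-closed there. For the same reason, the recursion may be run along any $s\in({}^{<\nu}\beta)^{L[k]}$ in place of $f$, and the map taking $s$ to the last term belongs to $V[k][H\restrict\beta]$. By (a), appending one ordinal to $s$ will move that term into any given $D_\xi$. So by genericity the $u_\eta$ enter every $D_\xi$. Their sequence belongs to $L[k][H]$ and has length less than $\theta$. It therefore has a lower bound, which extends $u_0$ and lies in every $D_\xi$.
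\end{proof}

We should like to iterate such collapses in $L$, but $L$ cannot tell which cardinals $\theta$ are suitable for $V$. We therefore let the generic filter choose. Define in $L$ an iteration $\langle\R_i\mid i\leq\kappa\rangle$, with inverse limits below $\kappa$ and the direct limit $\R=\R_\kappa$ at $\kappa$. At stage $i$, let $\nu_i$ be the least infinite regular cardinal of the current model that is at least $\theta_j$ for all $j<i$. Force with the lottery sum, that is, the disjoint union with a new top element, of the posets $\Coll(\nu_i,{<}\theta)$ for $\nu_i<\theta<\kappa$. Let $\theta_i$ be the value selected.

Call $r\in\R_i$ {\df definite} if for each $j<i$ the condition $r\restrict j$ forces that $r(j)$ lies in one of the summands. Definite conditions are dense. Below a definite condition, $\R_i$ has fewer than $\kappa$ many conditions up to equivalence, as we see by induction. At a successor stage the possible values of $\theta_j$ are bounded in $\kappa$, and so there are fewer than $\kappa$ many inequivalent names for members of the selected summand. At a limit stage, a condition is determined up to equivalence by the equivalence classes of its initial segments. In particular each $\nu_i$ is less than $\kappa$, and by passing to a dense set we may regard $\R$ as a subset of $L_\kappa$.

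\begin{theorem}\label{coveringtheorem}
Suppose that $\zs$ does not exist and that $g\of\R$ is $V$-generic. Then in $V[g]$ the cardinal $\kappa$ is inaccessible and $\bC(L[g])$ is ${<}\kappa$-distributive.
\end{theorem}

\begin{proof}
Let $c$ be $V[g]$-generic for $\bC(L[g])$, and fix $\mu<\kappa$. Any condition of $\R$ extends to a definite $r\in\R_i$ for some $i<\kappa$. Take in $V$ a regular $\rho<\kappa$ above $\mu$ and $\omega_1$, above the number of inequivalent conditions of $\R_i$ below $r$, and above all values of $\nu_i$ that are possible below $r$. Extend $r$ so as to select $\theta=((2^\rho)^+)^V$ at stage $i$. By density, $g$ contains a condition obtained in this way.

For the corresponding $i$, we have $\nu_j\geq\theta$ for all $j>i$. So the remainder of the iteration after stage $i$, followed by the forcing that adds $c$, is ${<}\theta$-closed in $L[g\restrict(i+1)]$. By lemma \ref{restore}, it is ${<}\theta$-distributive in $V[g\restrict(i+1)]$. Thus all $\mu$-sequences of ordinals in $V[g][c]$ belong to $V[g\restrict(i+1)]$, an extension of $V$ by forcing of size less than $\kappa$. Since $\mu$ and $c$ were arbitrary, both conclusions follow.
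\end{proof}

In this case we obtain more than the main theorem asks for, since the starting point need not be $L$.

\begin{corollary}\label{anyW}
Suppose that $\zs$ does not exist and that $g\of\R$ is $V$-generic. Then for every inner model $W$ of \ZFC, both inclusions
$$W_\kappa\of W_\kappa[g]\of V_\kappa[g]$$
are class-forcing extensions.
\end{corollary}

\begin{proof}
By theorem \ref{coveringtheorem}, the forcing $\R$ preserves the inaccessibility of $\kappa$ over $V$, and hence over $W$. So fact \ref{setforcing} applies in both models, and this gives the first extension. For the second, apply theorem \ref{groundtheorem} in $V[g]$ to the inner models $L[g]\of W[g]$.
\end{proof}

\section{When zero sharp exists}\label{sharp}

Assume in this section that $\zs$ exists, and let $I$ be the closed unbounded class of Silver indiscernibles, so that $\kappa\in I$. We can no longer force over $V$ with a constructible iteration. Instead we use the fact that $L$-generic filters for Easton-support iterations can be built inside $V$ by recursion along $I$; see \cite{BJW} and \cite[chapter 3]{FriedmanBook}. We shall force over $V$ with the initial segments of such a construction. The new point is that this forcing is homogeneous enough to make its last coordinate generic over $V$ together with all the earlier coordinates.

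For $\alpha\in I$ with $\alpha\leq\kappa$, let $\bS_\alpha$ be the Easton-support iteration of $L$, of length $\alpha$, which at each $L$-inaccessible stage $\beta$ forces with the tree ${}^{<\beta}\beta$ of the current model. Let $\bS_{\alpha+1}$ include stage $\alpha$ as well, and put $\bT_\alpha=\bS_{\alpha+1}\times\bS_{\alpha+1}$. Since $\alpha$ is Mahlo in $L$, the forcing $\bS_\alpha$ is $\alpha$-c.c.\ there and preserves the inaccessibility of $\alpha$. We may present a condition of $\bS_{\alpha+1}$ as a condition of $\bS_\alpha$ together with a name in $L_\alpha$ for a bounded sequence of ordinals. In this presentation $\bT_\alpha=\bT_\kappa\cap L_\alpha$.

An {\df approximation} of height $\alpha\in I$ is a tuple $a=(g_0,c_0,g_1,c_1)$ that is $L$-generic for $\bT_\alpha$, where $g_i\of\bS_\alpha$ and $c_i:\alpha\to\alpha$. One approximation {\df extends} another if it includes it in each of the four coordinates. If $s\in L[g_0]$ is a sequence of ordinals below $\alpha$ of length less than $\alpha$, let $a^s$ be the result of overwriting the corresponding initial segment of $c_0$ with $s$. This is again an approximation, because the change is effected by an automorphism of $({}^{<\alpha}\alpha)^{L[g_0]}$ in $L[g_0]$, which transposes $s(\eta)$ and $c_0(\eta)$ at each coordinate $\eta$ in the domain of $s$. We may modify $c_1$ in the same way.

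\begin{lemma}\label{approx}\
\begin{enumerate}
\item The union of a chain of approximations is an approximation.
\item Every approximation of height less than $\kappa$ has a proper extension of height less than $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that the chain has no last member. Let $\alpha\in I$ be the supremum of the heights, and let $D\in L$ be dense in $\bT_\alpha$. Write $D=t(\vec\gamma,\alpha,\vec\delta)$ for a Skolem term $t$ and indiscernibles $\vec\gamma<\alpha<\vec\delta$. Take a member of the chain with height $\bar\alpha>\vec\gamma$, and let $\bar D=t(\vec\gamma,\bar\alpha,\vec\delta)$. The members of $I\setminus\bar\alpha$ are indiscernible even with parameters from $L_{\bar\alpha}$. So $\bar D$ is dense in $\bT_{\bar\alpha}$ and $\bar D\of D$. That member of the chain meets $\bar D$, and so the union meets $D$.

(2) Let $(g_0,c_0,g_1,c_1)$ have height $\alpha$, and let $\alpha'$ be the next indiscernible. Factor $\bS_{\alpha'+1}$ as $\bS_{\alpha+1}$ followed by a tail, which is forced to be ${\leq}\alpha$-closed. Let $\bU\in L$ be the term forcing for this tail (see \cite{Cummings}). It is ${\leq}\alpha$-closed in $L$, and we may take it to be a subset of $L_{\alpha'}$.

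Let $X_n$ be the collection of dense open subsets of $\bU\times\bU$ that are definable in $L_\kappa$ from ordinals at most $\alpha$ and the first $n$ indiscernibles above $\alpha$. Each $X_n$ is constructible and has size at most $\alpha$ in $L$, and every constructible dense open set lies in some $X_n$. By closure in $L$, the set $\bigcap X_n$ is dense. Meeting these countably many sets in $V$, we obtain an $L$-generic filter on $\bU\times\bU$. Since $\bT_\alpha$ has size $\alpha$, this filter is mutually generic with the given approximation, by Easton's lemma. Evaluating the terms by $g_0*c_0$ and $g_1*c_1$ respectively, we obtain an approximation $(g_0',c_0',g_1',c_1')$ of height $\alpha'$ with $g_i'\restrict(\alpha+1)=g_i*c_i$. In particular $c_i\in L[g_i']$, and so we may overwrite the beginning of $c_i'$ with $c_i$. The result extends the given approximation.
\end{proof}

Let $\bA\in V$ be the set of approximations of height less than $\kappa$, ordered by extension. By lemma \ref{approx}, it is ${<}\kappa$-closed, and the union of a $V$-generic filter $F\of\bA$ is an approximation $(g_0,c_0,g_1,c_1)$ of height $\kappa$. In particular, $g_0$ and $g_1$ are mutually $L$-generic for $\bS_\kappa$.

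\begin{theorem}\label{sharptheorem}
For $i<2$, the function $c_i$ is $V[g_0,g_1]$-generic for $\bC(L[g_i])$, and this forcing is ${<}\kappa$-distributive in $V[g_0,g_1]$.
\end{theorem}

\begin{proof}
By symmetry we consider $i=0$. Let $D\in V[g_0,g_1]$ be dense in $\bC(L[g_0])$. Then $D$ is definable in $V[F]$ from $g_0$, $g_1$ and a parameter in $V$. Let $\dot D$ be the name given by this definition, and suppose that $a\in\bA$ forces that $\dot D$ is dense. It suffices to find an extension of $a$ forcing that $c_0$ has an initial segment in $\dot D$.

The coordinate $c_0^a$ of $a$ is forced to be an initial segment of $c_0$, and hence a member of $\bC(L[g_0])$. So there are an extension $b$ of $a$ and a sequence $s\in V$ extending $c_0^a$ such that $b\Vdash s\in\dot D$. Every member of $\bC(L[g_0])$ is added by a proper initial segment of $g_0$. By extending $b$, we may therefore assume that $s\in L[g_0^b]$ and that the length and values of $s$ are below the height of $b$.

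Now $b^s$ also extends $a$, since $s$ extends $c_0^a$. The map $d\mapsto d^s$ is an isomorphism in $V$ from the conditions extending $b$ to those extending $b^s$. It takes each generic filter to one with the same extension of $V$ and the same $g_0$ and $g_1$, and hence with the same value of $\dot D$. So $b^s$ also forces $s\in\dot D$. But $b^s$ forces that $s$ is an initial segment of $c_0$, as required.

Since $V[F]$ has no new ${<}\kappa$-sequences of ordinals, $c_0$ adds none over $V[g_0,g_1]$. So $\bC(L[g_0])$ is ${<}\kappa$-distributive there below some condition, and it is isomorphic to its cone below any condition.
\end{proof}

\begin{corollary}\label{pair}
If $\zs$ exists, then $V_\kappa$ has class grounds $M_0$ and $M_1$, each a class-forcing extension of $L_\kappa$, with $M_0\cap M_1=L_\kappa$. These models, and the classes witnessing the extensions, can be found in $V$.
\end{corollary}

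\begin{proof}
Let $M_i=L[g_i]_\kappa$, a class-forcing extension of $L_\kappa$ by fact \ref{setforcing}. In $V[g_0,g_1]$ the cardinal $\kappa$ is inaccessible and $V_\kappa$ is unchanged. So by theorems \ref{groundtheorem} and \ref{sharptheorem}, each $M_i$ is a class ground of $V_\kappa$, with witnesses in $V[F]$. Mutual genericity gives $M_0\cap M_1=L_\kappa$.

The existence of such models and witnesses says that $V_\kappa$ has an expansion by finitely many predicates satisfying a certain first-order theory. Any such statement passes down from a ${<}\kappa$-closed extension, for we may decide the predicates, and Skolem functions for the expansion, along a descending $\kappa$-sequence of conditions in $V$.
\end{proof}

\section{The generic class mantle}

We can now put the two cases together.

\begin{proof}[Proof of main theorem \ref{main}]
If $\zs$ exists, let $U=V_\kappa$, and let $M$ be one of the two models of corollary \ref{pair}. At least one of them omits $x$.

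If $\zs$ does not exist, let $g\of\R$ be $V$-generic, and put $M=L_\kappa[g]$ and $U=V_\kappa[g]$. Statements (1) and (2) are corollary \ref{anyW} for $W=L$, and statement (3) is the same corollary for $W=V$. To see that $x\notin M$, we check that $L[g]\cap V=L$. An $\in$-minimal counterexample $z$ would be a subset of $L$ with a name $\tau\in L$. But if $r$ forces $\tau=\check z$ over $V$, then $z=\{a\mid r\Vdash\check a\in\tau\}$, which is constructible.
\end{proof}

In either case, the forcing $\P$ of the second step belongs to a set-forcing extension $L[g][c]$ of $L$. One might wonder why the two steps cannot be combined into one, contrary to observation \ref{onestep}. The reason is that $G$ is generic for the classes definable from $\P$, and we make no such claim for the classes definable from $N$ and $c$, which were used to produce $\P$. Lemma \ref{invariance} expresses how little of this scaffolding can be seen from $\P$ itself.

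\begin{corollary}\label{mantle}
The generic class mantle of $V_\kappa$ is $L_\kappa$. It is the intersection of the class-generic multiverse of $V_\kappa$ and is itself a member of that multiverse. If $\zs$ exists, then the class mantle of $V_\kappa$ is also $L_\kappa$.
\end{corollary}

\begin{proof}
Every universe includes $L_\kappa$. By the main theorem, each nonconstructible member of $V_\kappa$ is omitted from a class ground $M$ of a class-forcing extension $U$, and the path $V_\kappa$, $U$, $M$, $L_\kappa$ places $L_\kappa$ in the multiverse. The last statement follows from corollary \ref{pair}.
\end{proof}

In particular, every nonconstructible real is class-generic over a universe that omits it. This proves Friedman's weak version of the genericity conjecture \cite{Friedman94} for $V_\kappa$ when $\zs$ exists. When $\zs$ does not exist, it proves the version in which the inner model may be taken in a class-forcing extension.

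For set forcing, the largest forcing-invariant definable class is the generic mantle \cite{FHR}. For class forcing we can identify this class outright.

\begin{corollary}
If a formula defines the same class in each universe as in all its class-forcing extensions, then the class it defines in $V_\kappa$ is included in $L_\kappa$. If a sentence has the same truth value in each universe as in all its class-forcing extensions, then it holds in $V_\kappa$ if and only if it holds in $L_\kappa$.
\end{corollary}

\begin{proof}
The class, or the truth value, is constant along the path $V_\kappa$, $U$, $M$, $L_\kappa$.
\end{proof}

\begin{corollary}
Suppose that $V^0$ and $V^1$ are countable transitive models of \ZFC\ in both of which $\kappa$ is inaccessible. Then $V^0_\kappa$ and $V^1_\kappa$ lie in the same class-generic multiverse of countable transitive models.
\end{corollary}

\begin{proof}
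By the main theorem applied in each model, both are connected to $L_\kappa$.
\end{proof}

The two models here need not be amalgamable, and they may disagree about any of the large cardinals below $\kappa$ that are incompatible with $V=L$. This shows what is paid for a canonical core. The mantle of set forcing contains $\zs$ whenever the universe does, and it is in other respects arbitrary. The generic class mantle is always the same highly regular structure, because class forcing removes every nonconstructible set.

Several questions remain. Corollary \ref{anyW} begins from an arbitrary inner model, while the argument with indiscernibles is particular to $L$.

\begin{question}
Is $V_\kappa$ included in a class-forcing extension of a class-forcing extension of $W_\kappa$, for every inner model $W$ of \ZFC?
\end{question}

In the covering case, on the other hand, we had to move upward before moving down.

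\begin{question}
Is it consistent that $\kappa$ is inaccessible and the class mantle of $V_\kappa$ is larger than $L_\kappa$?
\end{question}

By corollary \ref{mantle}, such a model would have no $\zs$, and its class mantle would differ from its generic class mantle. Usuba's theorem \cite{Usuba1} shows that this cannot happen for set forcing.

\end{document}
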